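# Robust positioning patterns by counting and carrying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chee, Dao, Kiah, Ling and Wei constructed binary sequences and arrays of logarithmic redundancy in which every window can be located efficiently despite a constant number of errors. We give a short proof that covers sequences and arrays at once and improves their bounds. Each tile of the pattern contains its coordinates, BCH check bits, and a record of the last carry. A separate refinement attains the sphere-packing bound up to an additive doubly logarithmic term.

## 1. Introduction

An $N_1\times N_2$ binary array has *distance $d$* for $n_1\times n_2$ windows if any two such windows at different positions differ in at least $d$ entries. Write $A=n_1n_2$, and assume by symmetry that $n_1\le n_2$. The *redundancy* is $A-\log(N_1N_2)$, with logarithms to base 2. A *sequence* is the case $N_1=n_1=1$, where we write $n=A$. To *locate* a window is to find its position from a corrupted copy of it.

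### Known results

Fix $d$. Sphere packing forces redundancy at least $\lfloor (d-1)/2\rfloor\log A-O(1)$, both for sequences and for arrays with $N_i\ge 2n_i$. Berkowitz and Kopparty [1] constructed efficiently locatable sequences of redundancy $O(d\log n)$, assuming a conjecture on Mersenne-like primes.

The main theorem of Chee, Dao, Kiah, Ling and Wei [2, contributions (A) and (B)] is unconditional. It gives explicit

- sequences of redundancy at most $(3d+6.5)\log n+O(1)$, and
- $n_1M\times n_2M$ arrays of redundancy at most $(4.21d+36.89)\log A+o(1)$,

with distance $d$, in which a window with at most $\lfloor(d-1)/2\rfloor$ errors is located in time $O(A^3)$.

Wei [3] refined that construction and obtained sequences of redundancy $(\lfloor d/2\rfloor+8)\log n+O(1)$. Chee, Lao, Nguyen and Vu [5] gave further constructions, based on Gray codes for window-weight-limited words. My knowledge of [3] comes from the account in [4, §II-D], and of [5] from its abstract, so the detailed comparison of proofs below is with [2].

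### Results

**Theorem 1.** Fix $t\ge0$. For every sufficiently large window there are

1. an explicit sequence of redundancy at most $(t+6)\log n+O(\log\log n)$, and
2. an explicit $n_1M\times n_2M$ array of redundancy at most $(t+11)\log A+O(\log\log A)$,

in which any window with at most $t$ errors can be located in time $O(A^2)$. Any entry can also be computed in time $O(A^2)$.

These patterns have distance $2t+1$, since otherwise some word would be within distance $t$ of two windows. Taking $t=\lfloor d/2\rfloor$ gives both parts of the theorem of [2] for every $d\ge1$, and also the bound quoted from [3]. No condition on the shape of the window or the divisibility of its sides is needed.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for it, modifies the construction to obtain the optimal leading term. I am not aware of an earlier proof of this bound.

**Theorem 2.** For fixed $d$ and every sufficiently large window, there are explicit sequences and $n_1M\times n_2M$ arrays of distance $d$ and redundancy
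$$\lfloor (d-1)/2\rfloor\log A+O(\log\log A).$$
A window with at most $\lfloor(d-1)/2\rfloor$ errors is located in time $O(A^3)$.

### What makes the proof simpler

The difficulty is that a window consists of pieces of several codewords. The proof in [2] uses a five-case marker lemma, a three-case distance lemma and a four-case analysis of the decoder. Arrays then need a second construction and a second three-case distance lemma. The tools are Gray codes, Reed–Solomon codes, auto-cyclic vectors, Hoeffding's inequality and the Baker–Harman–Pintz theorem on prime gaps.

We use one textbook fact about BCH codes and three observations.

1. *The pieces can be converted exactly into one codeword.* Consecutive integers differ by a carry, which has a short description. Given the carry, linearity gives the difference of the two codewords. So we need no Gray code and no distance estimate for mixed words.
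2. *The marker only has to be the first match.* False matches shortly after it are harmless. So the check bits are unconstrained, and only shifts in one direction need analysis.
3. *Staggered tiles make the array one-dimensional.* If each column of tiles is raised by one row, then reading a window row by row gives a cyclic shift of the tile layout.

**Credit.** Concatenating codewords with markers goes back to [1]. Separating a zero-run marker from data of high local weight comes from [2, 7]. Guruswami and Wang [6], in their work on robust Gray codes, store two protected copies of a description of the step between consecutive codewords and use it to undo a partial update. Our carry labels are a version of that idea. Sidon sets as synchronization patterns, and folding along a lattice tiling (see [10]), are classical.

## 2. The construction

Throughout, $t$ is fixed and $A$ is large. Implied constants may depend on $t$. Juxtaposition and commas denote concatenation of words, and $\oplus$ is bitwise addition. The only outside result we use describes shortened binary BCH codes in systematic form [8, Chapters 7 and 9].

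**Fact.** For each $K\ge2$ there is an explicit $\mathbb F_2$-linear map $E(x)=(h(x),x)$ on $K$-bit words, with $|h(x)|\le t\log K+O(1)$, such that $x$ can be recovered from $E(x)$ after at most $t$ errors. Encoding and decoding take time $K(\log K)^{O(1)}$.

### Numerals

Let $m$ be the least positive integer with $2^m\ge 2A(m+1)^{2t+1}$. Then $m=\log A+O(\log\log A)$. List the $m$-bit words having at least $2t+2$ ones in increasing numerical order, as $x_0<\dots<x_{q-1}$. At most $(m+1)^{2t+1}$ words are omitted, so
$$q\ge 2^m\Bigl(1-\frac1{2A}\Bigr).\tag{1}$$

Let $M=q^k$, where $k\le A$ is chosen below. For an integer $a$, write $a\bmod M$ with $k$ digits in base $q$, and replace each digit $e$ by the *block* $x_e$. Call the resulting $km$-bit word the *numeral* $\langle a\rangle$.

**Lemma.**

(i) The difference $\Delta_a=\langle a\rangle\oplus\langle a-1\rangle$ can be computed from a $2m$-bit word $\kappa(a)$, the *carry*.

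(ii) In each block, $\langle a\rangle$ and $\langle a-1\rangle$ have at least $2t+1$ ones in common.

*Proof.* (i) Let $\kappa(a)$ record the number of trailing zero digits of $a\bmod M$ and the next digit $e$, if there is one. Each takes $m$ bits. Subtracting 1 changes those zeros to $q-1$, changes $e$ to $e-1$, and leaves the other digits alone.

(ii) Corresponding blocks are equal, or are $x_0$ and $x_{q-1}=1\cdots1$, or are $x_e$ and $x_{e-1}$. Only the last pair needs an argument. Let $p$ be its longest common prefix. The word $p01\cdots1$ contains all the ones of $x_{e-1}$, so it is on our list and is at least $x_{e-1}$. It is smaller than $x_e$, so it equals $x_{e-1}$. Thus $x_{e-1}$ contains all but one of the ones of $x_e$. ∎

### Tiles

The *marker* $\mu$ has length $2m+2^{2t+1}$. Counting positions from 1, its $2t+2$ ones are at positions $2m+2^\nu$ for $0\le\nu\le 2t+1$.

For integers $a,b$, define a *codeword*, a *label* and a *tile*:
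$$C(a,b)=E(\langle a\rangle,\langle b\rangle),\qquad L(a,b)=E(\kappa(a),\kappa(b)),$$
$$T(a,b)=L(a,b)\;\;0\cdots0\;\;C(a,b)\;\;\mu\;\;L(a+1,b+1).$$
Take $k$ as large as possible subject to the tile fitting into $A$ bits, and let the zeros pad it to exactly $A$ bits. The numerals end immediately before the marker.

Write $T(a,b)$ row by row into the $n_1\times n_2$ rectangle whose top-left cell, its *corner*, is $(an_1-b,\;bn_2)$. Equivalently, cell $(i,j)$ holds bit $z$ of $T(a,b)$, where
$$n_2i+j=aA+z,\qquad 0\le z<A,\qquad b=\lfloor j/n_2\rfloor.\tag{2}$$
Call $z$ the *index* of the cell.

**The array** is the part $0\le i<n_1M$, $0\le j<n_2M$ of this pattern.

**The sequence** is row $0$ when $n_1=1$, with $0\le j<nM$. In that row $a=b$, so we omit $\langle b\rangle$ and $\kappa(b)$ from the definitions before choosing $k$. The sequence reads
$$\cdots\;C(a-1)\;\mu\;L(a)\;\big|\;L(a)\;0\cdots0\;C(a)\;\mu\;L(a+1)\;\big|\;\cdots$$

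### Redundancy

Let $D$ be the number of numerals in a tile: $D=1$ for the sequence and $D=2$ for the array. Up to $O(\log m)$ bits, the two labels use $4Dm$ bits, the marker uses $2m$, and the checks use at most $t\log A$. Increasing $k$ by one would add $Dm$ numeral bits. The maximality of $k$ therefore gives
$$A-Dkm\le(5D+2)m+t\log A+O(\log m).\tag{3}$$
By (1) and Bernoulli's inequality, $M^D\ge 2^{Dkm-1}$. Hence the redundancy is
$$A-\log(AM^D)\le(t+5D+1)\log A+O(\log\log A),$$
as claimed.

For large $A$, (3) also shows that the numerals fill more than half of a tile. Moreover $2|L|\le\sqrt A\le n_2$.

## 3. Locating a window

Read a window $W$ row by row. The quantity $n_2i+j$ runs through $A$ consecutive integers, so the indices appear once each, in cyclic order. In particular, $W$ contains exactly one corner, say that of tile $(a,b)$. By (2), each cell of $W$ lies in tile $(a-\alpha,b-\beta)$, where

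- $\alpha=1$ if the cell is read before the corner, and $\alpha=0$ otherwise;
- $\beta=1$ if its column is to the left of the corner, and $\beta=0$ otherwise.

We receive $W$ with at most $t$ errors and proceed in four steps.

**Step 1: find the corner.** Regard $W$ as a cyclic word. Before errors, it has $\mu$ at the marker's indices, because all tiles agree there. By part (ii) of the Lemma, it has at least $2t+1$ ones in each numeral block.

Lay a copy of $\mu$ on this error-free word, starting within the numerals, $s\ge1$ places before the true marker. There are at least $2t+1$ disagreements:

- If $s\ge m$, the first $2m$ bits of the copy are zeros and cover a whole numeral block.
- If $s<m$, all $2t+2$ ones of the copy fall within the true marker. At most one of them falls on a one, because $s=2^\nu-2^{\nu'}$ has at most one solution.

Call a position of the received cyclic word a *match* if a copy of $\mu$ starting there has at most $t$ disagreements with it. The start of the true marker is a match. The numeral positions just before it, of which there are more than $A/2$, are not matches. On a cycle of length $A$, only one match can directly follow so many non-matches. This identifies the marker, and hence the corner and the values $z,\alpha,\beta$ of every cell.

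**Step 2: read the carries.** The label $L(a,b)$ is written twice in the corner's row. One copy starts at the corner. The other ends immediately to its left, at the end of $T(a-1,b-1)$. Since $n_2\ge2|L|$, the window contains one of these copies in full, and Step 1 tells us which. Decode it. By part (i) of the Lemma, we now know $\Delta_a$ and $\Delta_b$.

**Step 3: cancel the carries.** By linearity,
$$C(a-\alpha,b-\beta)\oplus E(\alpha\Delta_a,\beta\Delta_b)=C(a,b).$$
To each received cell in the codeword field, add the corresponding bit of the known word $E(\alpha\Delta_a,\beta\Delta_b)$, using that cell's $\alpha$ and $\beta$. The result is $C(a,b)$ with at most $t$ errors. Decode it to obtain $a$ and $b$ modulo $M$.

**Step 4: output the position.** If the corner has offset $(u,v)$ within $W$, then the top-left cell of $W$ is
$$(i,j)=(an_1-b-u,\;bn_2-v).$$
Since $0\le j<n_2M$, the residue $b\bmod M$ determines $j$, and hence $b$ itself. Since $0\le i<n_1M$, the residue $a\bmod M$ then determines $i$.

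For the sequence, the same steps apply with $a=b$ and $\alpha=\beta$, omitting the second numeral.

**Running time.** Listing the words $x_e$, searching for the marker and all BCH computations take time $A(\log A)^{O(1)}=o(A^2)$. Base conversion and the other arithmetic on $O(A)$-bit integers take time $O(A^2)$ by schoolbook methods, with a constant independent of $t$. The same operations compute any entry from (2). This proves Theorem 1. ∎

## 4. The optimal leading term

We now prove Theorem 2, first for $d=2t+1$. Three costs must be reduced: the marker to $m+O(1)$ bits, the padding to $O(1)$ bits, and the labels to $O(\log m)$ bits. We keep the same $m$ and the same placement of tiles.

### Heavy words

For $m\le K\le A$, call a $K$-bit word *heavy* if every $m$ consecutive bits contain at least $2t+2$ ones. By (1) and a union bound, there are $Q\ge2^{K-1}$ heavy words. List them as $X_0<\dots<X_{Q-1}$, with subscripts taken modulo $Q$.

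For $0<c<Q$, the argument in part (ii) of the Lemma gives
$$X_{c-1}=p01\cdots1,\qquad X_c=p1y.$$
Here $y$ is the least completion of $p1$ to a heavy word. It is determined by $|p|$ and the last $\min(m,|p|)$ bits of $p$. Also $X_{-1}=1\cdots1$. Thus, for every $c$:

- $X_c\oplus X_{c-1}$ has a $2m$-bit description $\rho(c)$, with one description reserved for $c\equiv0$;
- $X_c$ and $X_{c-1}$ have at least $2t+1$ common ones in any $m$ consecutive places.

These words can be handled by enumerative coding [9]. Consider a prefix that does not yet violate the constraint. Its number of heavy completions depends only on its length and on the positions of its last $2t+2$ ones, ignoring any that lie more than $m$ places back. There are $A(\log A)^{O(1)}$ such states. Working backwards from length $K$, each count is the sum of at most two counts already computed. The resulting table lets us convert between $c$ and $X_c$, and find least completions, one bit at a time. The total time is $A^2(\log A)^{O(1)}$.

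### The modified tiles

Put $B=3m$ and $M=2^BQ$. Write $a=2^Bc+r$ with $0\le r<2^B$. The numeral of $a$ now has two parts: $\operatorname{lo}(a)$ is the $B$-bit expansion of $r$, and $\operatorname{hi}(a)=X_c$. Set
$$C(a,b)=E\bigl(\operatorname{lo}(a),\operatorname{lo}(b),\operatorname{hi}(a),1^{2t+1},\operatorname{hi}(b)\bigr),$$
where $1^{2t+1}$ is a run of $2t+1$ ones. For sequences use $E(\operatorname{lo}(a),\operatorname{hi}(a))$.

Delete the first $m$ zeros of $\mu$. Let $\kappa(a)$ record only the number of trailing zeros of $\operatorname{lo}(a)$, whether $r=1$, and whether $r=2^B-1$. Labels now have $O(\log m)$ bits. Form the tiles as before, with $K$ as large as possible.

A long carry occurs only when the low part has a known value, so we can store the carry in its place. Whenever $a\in\{2^Bc-1,\,2^Bc\}$, *overwrite* the field $\operatorname{lo}(a)$ of the tile by $E(\rho(c))$, padded with zeros. It fits, since $2m+O(\log m)\le B$. Do the same for $b$. The check bits are left unchanged.

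The maximality of $K$ gives $A-D(B+K)\le m+t\log A+O(\log m)$. Since $M\ge2^{B+K-1}$, the redundancy is
$$A-\log(AM^D)\le t\log A+O(\log\log A).$$

### Locating

In Step 1, use the zone $\operatorname{hi}(a)\,1^{2t+1}\operatorname{hi}(b)$ in place of the numerals, or just $\operatorname{hi}(a)$ for sequences. This zone has more than $A/2$ places and ends immediately before the marker.

In an error-free window, any $m$ consecutive places of the zone contain at least $2t+1$ ones. Within a high part, this follows from the common ones noted above. Sliding an interval into the separator cannot lower its weight, and an interval containing the whole separator has enough ones already. So for $s\ge m$, the $m$ leading zeros of the copy of $\mu$ give $2t+1$ disagreements. The case $s<m$ is unchanged.

In Step 2, read the label as before. If $r\ne0$, it determines the difference between the numerals of $a$ and $a-1$, because only the low part changes. If $r=0$, every tile meeting $W$ has first coordinate $2^Bc$ or $2^Bc-1$. All these tiles hold the same word $E(\rho(c))$ in the field $\operatorname{lo}(a)$. Decoding it gives the difference of the high parts, and the low parts differ in every bit. Treat $b$ in the same way.

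In Step 3, cancel the differences as before. This is valid outside the overwritten fields. The field $\operatorname{lo}(a)$ is overwritten in a tile meeting $W$ only if $r\in\{0,1,2^B-1\}$. In those cases the label reveals $r$, so we write in the correct low part. We do the same for $b$. We now have $C(a,b)$ with at most $t$ errors, and finish as before. The total time is $O(A^3)$.

### Even distance

For $d=2t+2$, use $t+1$ in place of $t$ everywhere except in the BCH code defining $C$. Add an overall parity bit to that code's checks, so that it has distance at least $2t+2$. The redundancy bound and the correction of $t$ errors are unaffected.

Suppose two windows differ in at most $2t+1$ places. Some word is within distance $t+1$ of both. Steps 1 and 2 now tolerate $t+1$ errors, so the two windows have the same corner offset, label and differences. Step 3 therefore adds the same bits to both windows and writes in the same low parts. This turns them into codewords at distance at most $2t+1$, which must be equal. By Step 4, the windows have the same position. This proves Theorem 2. ∎
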